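\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Off-centre remnants of Dark Boson Star binary mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark Boson Stars are made of independent scalar fields, so that two of them can pass
through each other. The simulations of Bezares and Palenzuela suggested that their merger
ends either in a black hole or in a spherical superposition of the two stars. We show that,
in the same model, this picture fails for stars with thin surfaces, because the surfaces
repel each other gravitationally. First, we prove in full general relativity that the
spherical superposition of two equal stars has a growing dipole mode whenever
$\omega/m_b\le\alpha_c^{5/2}/20$, where $\omega$ is the field frequency, $m_b$ the boson
mass and $\alpha_c$ the central lapse. No weak-field assumption is made. Second, we prove
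that at small gravitational coupling the Einstein-Klein-Gordon equations have static,
non-spherical solutions in which two nodeless stars rest with their centres apart, although
gravity is their only interaction. Third, we solve the coalescence at leading order in the
compactness $C$ and the surface thickness. Equal stars of radius $R$ and total mass $M_0$
stop at a separation $0.186R$, having radiated an energy $0.624M_0C$. The wave frequency
peaks at $2.32$ times its value at contact and finally decays as $t^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Gravitational-wave (GW) detectors are sensitive to compact binaries whether or not they
emit light. They can therefore search for stars made of dark matter, provided that the
signals of such stars are understood. The late part of a signal is especially informative,
since it depends on what the merger leaves behind.

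Boson stars (BSs) are the standard setting for this question. Solitonic
BSs~\cite{FLP} can be very compact, and they survive as Q-balls~\cite{Coleman} when gravity
is switched off. A large solitonic BS consists of a stiff interior enclosed by a thin wall
under tension~\cite{FLP,Mai,Boskovic}. Mergers of stars made of one common field have been
simulated with increasing accuracy~\cite{Palenzuela,Evstafyeva}, and recent evolutions of
single stars found no non-radial instability~\cite{Marks}.

Bezares and Palenzuela~\cite{BP} assigned a separate field to each star and called the
resulting objects Dark Boson Stars (DBSs). Their compact binaries collapsed to black holes.
The others formed two overlapping, orbiting stars, which were expected to relax to a
spherical multi-state BS~\cite{Bernal}. They estimated the energy radiated after contact
as $M_0C$, using a remnant radius taken from the simulations.

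Several ways of breaking the symmetry of such a state are known. Brihaye
\emph{et al.}~\cite{Brihaye} found gravitationally coupled stars in which the two fields
have equal frequencies but different spherical profiles. Mirasola
\emph{et al.}~\cite{Mirasola} found evidence for Newtonian ground states with separated
centres, which require a direct repulsion between the species. Dipolar
BSs~\cite{Cunha,Damour} are held apart by the scalar force between lumps of opposite phase,
and the non-spherical multi-field stars of Ref.~\cite{Sanchis} contain angularly excited
fields. Static pairs of elastic bodies have been built from Newtonian equilibria of
suitably shaped bodies~\cite{AS}. To our knowledge, no equilibrium was known in which two
ground-state stars, each spherical in isolation, are held off-centre by gravity alone.

Here we show that such equilibria exist in the model of Ref.~\cite{BP}, and that they are a
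third outcome of the merger. The mechanism is the repulsive gravity of domain
walls~\cite{Vilenkin,Ipser}. The associated violation of the strong energy condition at the
surface of a solitonic BS has been noted before~\cite{TidalGap}, and
Ramirez~\cite{Ramirez} showed that idealized spherical shells of two non-interacting
species can split radially. We find that for DBSs the repulsion displaces the centres. We
prove that it destabilizes the spherical remnant, construct the displaced equilibria, and
derive the GW signal with no fitted parameter.

Section~\ref{model} sets out the model and the initial configurations.
Section~\ref{coales} presents the dynamics, the remnant and the radiation, and
Sec.~\ref{conclu} gives our conclusions. The proofs are in the appendices. We set $c=1$.

\section{Model for Dark Boson Star binaries}\label{model}

\subsection{Equations of motion}

The model of Ref.~\cite{BP} has two minimally coupled complex fields $\Phi_1,\Phi_2$, each
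with the potential $m_b^2|\Phi_j|^2(1-2|\Phi_j|^2/\sigma_0^2)^2$ in geometric units. We
write $\Phi_j=\sigma_0\psi_j/\sqrt2$ and measure lengths in units of $1/m_b$. The
Einstein-Klein-Gordon (EKG) equations become
\begin{align}
R_{ab}&=8\pi G\sum_{j=1}^2\left[2\,{\rm Re}\,(\partial_a\psi_j\,\partial_b\bar\psi_j)
+V(|\psi_j|^2)\,g_{ab}\right],\label{E}\\
\Box\psi_j&=\dot V(|\psi_j|^2)\,\psi_j,\label{KG}
\end{align}
where
\begin{equation}
G=\frac{\sigma_0^2}{2},\qquad V(f^2)=f^2(1-f^2)^2,\qquad \dot V(f^2)=(1-f^2)(1-3f^2).
\end{equation}
A dot on $V$ denotes a derivative with respect to its argument. The only parameter, $G$,
plays the role of Newton's constant. Since $V\ge0$, the dominant energy condition holds.

\subsection{Analysis quantities}

Consider a field $\psi=f(s)e^{-i\omega t}$ in the static spherical metric
\begin{equation}
g=-\alpha(s)^2dt^2+ds^2+r(s)^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad\alpha(\infty)=1.
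\label{metric}
\end{equation}
With a prime denoting $d/ds$, we define
\begin{equation}
w=\omega/\alpha,\qquad K=w^2f^2,\qquad X=f'^2.
\end{equation}
The energy density, the radial pressure and the trace of the spatial stress of this field
are
\begin{equation}
\rho=K+X+V,\qquad p=K+X-V,\qquad P=3K-X-3V.\label{rhoP}
\end{equation}
We define the radius $R$ of a star by $f^2=1/2$, and its compactness by $C=GM/R$.

\subsection{Initial data}\label{ID}

{\bf Single star.} For $G=0$ a star is a Q-ball $\psi=F(r)e^{-i\omega t}$, with
$\Delta F=[\dot V(F^2)-\omega^2]F$. We use the following results of Lewin and Rota Nodari
(Theorems 2 and 4 of Ref.~\cite{LRN}, rescaled to our units; see also Ref.~\cite{KOPV}).
\begin{itemize}
\item[(Q1)] For $0<\omega<1$ there is a unique positive radial solution tending to zero.
It is decreasing and decays exponentially. The kernel of
$L=-\Delta+\dot V+2F^2\ddot V-\omega^2$ is spanned by the three functions $\partial_iF$.
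\item[(Q2)] As $\omega\to0$, one has $\omega^2R\to1$ and $\int F^2d^3x\sim4\pi R^3/3$, and
$F(r)-(1+e^{2(r-R)})^{-1/2}$ tends to zero uniformly.
\end{itemize}
Thus $\omega\to0$ is the thin-wall limit, which lies on the stable branch of Q-balls.

Let $B$ and $S$ be the uniform distributions of unit weight on the ball and on the sphere
of radius $R$. In Appendix~\ref{appA} we deduce from (Q2) that, on the scale $R$,
\begin{equation}
\frac{\rho}{M}\to\frac25B+\frac35S,\qquad\frac PM\to\frac65(B-S),\qquad
M\sim\frac{10\pi}3R^2.\label{thin}
\end{equation}
The wall carries three fifths of the mass, and the stresses are comparable to the energy
density however small $C$ is. For this reason Newtonian gravity does not describe
overlapping stars, even when the field is weak.

{\bf Binary.} We take one such star of each species, initially on a wide circular orbit.
The distance between the centres is $d$. For equal stars we write $x=d/R$ and $M_0=2M$.

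\section{Coalescence of Dark Boson Stars}\label{coales}

\subsection{Dynamics}

{\bf The force between the stars.} At first order in $G$, star $j$ produces the metric
perturbation
\begin{equation}
h^{(j)}_{ab}(\bm x)=4G\int\frac{T^{(j)}_{ab}-\frac12\eta_{ab}T^{(j)}}{|\bm x-\bm y|}\,d^3y,
\label{h}
\end{equation}
and the interaction energy is
\begin{equation}
U(d)=-\frac12\int h^{(2)}_{ab}\,T_{(1)}^{ab}\,d^3x.\label{Udef}
\end{equation}
Deformations of the stars enter the energy only at order $G^2$, because each Q-ball is a
critical point of the energy at fixed Noether charge. Appendix~\ref{appA} shows that, for
any two Q-balls and any separation,
\begin{equation}
U'(d)=\frac{GM_1M_2}{d^2}\,{\cal F}(d),\qquad
{\cal F}(d)=\frac1{M_1M_2}\iint_{|\bm x-\bm y|<d}
(\rho_1\rho_2+\rho_1P_2+P_1\rho_2)\,d^3x\,d^3y.\label{force}
\end{equation}
Here both profiles are centred at the origin, with star 1 evaluated at $\bm x$ and star 2
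at $\bm y$. At large distance ${\cal F}\to1$. Without stresses ${\cal F}$ would be positive
everywhere.

For equal stars in the thin-wall limit, the force is Newtonian for $x\ge2$. For $x\le2$,
\begin{equation}
U=-\frac{GM^2}{1000R}\left(1224+270x-800x^2+270x^3-7x^5\right),\qquad
{\cal F}=\frac{x^2q(x)}{200},\label{Uthin}
\end{equation}
where
\begin{equation}
q(x)=7x^4-162x^2+320x-54.\label{q}
\end{equation}
The polynomial $q$ has exactly one zero in $[0,2]$,
\begin{equation}
x_*\simeq0.1863.
\end{equation}
The force is repulsive for $x<x_*$. The concentric configuration is a local maximum of $U$,
and the global minimum, at $d_*=x_*R$, lies $0.024\,GM^2/R$ below it. The next two results
establish both features for the full EKG system.

{\bf The concentric remnant.} By a \emph{concentric remnant} we mean a regular,
asymptotically flat solution of the form~\eqref{metric} with $r'>0$ and
$\psi_1=\psi_2=fe^{-i\omega t}$, where $0<\omega<1$, $f>0$, and $f,f'$ decay exponentially.
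It is the symmetric ground-state superposition of two equal stars. Set
\begin{equation}
\alpha_c=\alpha(0),\qquad a=\alpha'/\alpha,\qquad r'^2=1-2G\mu/r,
\end{equation}
so that $\mu$ is the mass function, and define
\begin{equation}
{\cal Q}=\int_0^\infty\!\alpha r^2\left\{16\pi G\left[\frac{\mu X}{4\pi r^3}
+K(2K-V)-X(2X+V)\right]-a^2(X+2K)\right\}ds.\label{Q}
\end{equation}

\begin{theorem}\label{thm1}
Let $\sigma_0>0$ be arbitrary. If a concentric remnant has ${\cal Q}<0$, then the
linearized EKG equations have a finite-energy $l=1$ solution that grows exponentially and
is not pure gauge. Moreover, ${\cal Q}<0$ whenever
\begin{equation}
\omega\le\frac{\alpha_c^{5/2}}{20}.\label{cond}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appB}. A concentric remnant is equivalent to a single-field
solitonic BS with $\sigma_0$ replaced by $\sqrt2\sigma_0$. In the thin-wall limit of those
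stars at fixed compactness, $\alpha_c$ has a positive limit while $\omega$ scales as
$\sigma_0$~\cite{FLP,Boskovic}. Condition~\eqref{cond} therefore covers that whole family,
up to the maximum mass, once $\sigma_0$ is small.

{\bf The off-centre remnant.} Let $F_j$ and $R_j$ be the profile and radius of the Q-ball
of frequency $\omega_j$.

\begin{theorem}\label{thm2}
There is an $\omega_0>0$ with the following property. Let
$0<\omega_1\le\omega_2<\omega_0$ and $\omega_1^2\ge0.95\,\omega_2^2$. For all sufficiently
small $\sigma_0>0$, the EKG equations have a smooth solution on $\mathbb R\times\mathbb R^3$
with a static, axisymmetric, asymptotically flat metric and fields
$\psi_j=f_je^{-i\omega_jt}$. The $f_j$ are positive, decay exponentially, and satisfy
\begin{equation}
f_{1,2}(\bm x)=F_{1,2}\left(|\bm x\mp\tfrac12d\,\bm e_z|\right)+O(G)\quad\text{in }C^2,
\qquad R_1/10<d<3R_1.
\end{equation}
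The solution is not spherically symmetric. If $\omega_1=\omega_2$, the two Noether charges
are equal, and $d/R$ can be made arbitrarily close to $x_*$ by taking first the frequency
and then $\sigma_0$ small.
\end{theorem}

The proof is in Appendix~\ref{appC}. Since $M\propto\omega^{-4}$ in the thin-wall limit,
the theorem allows mass ratios down to about $0.9$. It is compatible with the
non-existence theorem for static bodies separated by a totally geodesic
surface~\cite{BeigSchoen}, because these stars overlap.

\subsection{Gravitational radiation}\label{GW}

We now follow the merger of two equal stars at leading order, taking $C\to0$ first and
$\omega\to0$ afterwards. The orbital frequency $\Omega$ is $O(G^{1/2})$, whereas the
internal frequencies of the stars and the threshold for scalar radiation stay finite as
$G\to0$. The stars therefore keep their charges and shapes, and move with reduced mass
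$M/2$ in the potential $U$. Each is spherical, so the mass quadrupole is that of two point
masses even during the overlap.

Circular orbits with $x_*<x\le2$ have frequency and angular momentum
\begin{equation}
\Omega^2=\frac{GM}{R^3}\,\frac{q(x)}{100\,x},\qquad J^2=GM^3R\,\frac{x^3q(x)}{400}.
\label{circ}
\end{equation}
They are stable when $J$ increases with $x$, that is, when
\begin{equation}
Y(x)\equiv xq'+3q=49x^4-810x^2+1280x-162>0.
\end{equation}
This holds for $x_*\le x<1.866$ and fails in the remaining band up to contact. At contact
the binary therefore drops inward at fixed $J$. The effective potential
$U+GM^2/(Rx^2)$ has its minimum at $x\simeq1.725$, where $x^3q=400$, and the inner turning
point is $x\simeq1.60$. The drop leaves an epicycle of eccentricity $e\simeq0.1$ and energy
$0.002\,GM^2/R$. Its sidebands and damping are given in Appendix~\ref{appD}. Here we
describe the carrier signal, on which it has a relative effect $O(e^2)$.

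The quadrupole formula gives $dJ/dt=-\frac85GM^2d^4\Omega^5$. Together with
Eq.~\eqref{circ}, it yields
\begin{equation}
\frac{dx}{dt}=-\frac{2C^3}{3125\,R}\,\frac{x\,q(x)^3}{Y(x)},\qquad
h_+-ih_\times=\frac{GMC}{50D}\,x\,q(x)\,e^{-2i\int\Omega\,dt},\label{wave}
\end{equation}
for an observer on the orbital axis at distance $D$. The time $t(x)$ is thus the integral
of a rational function. The amplitude is largest at the maximum of $xq$, and the frequency
at the maximum of $q/x$. Table~\ref{tab} lists these points.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Stage & $d/R$ & Frequency & Amplitude\\ \hline
Contact & 2 & 1 & 1\\
Orbit after the drop & 1.725 & 1.34 & 1.34\\
Largest amplitude & 1.470 & 1.64 & 1.46\\
Largest frequency & 0.591 & 2.32 & 0.47\\
Final state & 0.186 & 0 & 0
\end{tabular}
\end{ruledtabular}
\caption{{\em Coalescence of equal thin-wall DBSs.} The GW frequency and amplitude follow
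from Eqs.~\eqref{circ} and~\eqref{wave} and are divided by their values at contact.}
\label{tab}
\end{table}

As $x\to x_*$ the separation stops changing and the pair spins down. With $d=d_*$ in the
quadrupole formula,
\begin{equation}
\Omega\simeq\left(\frac{5}{64\,GMd_*^2\,t}\right)^{1/4},\qquad
|h|\simeq\frac{d_*}{4D}\sqrt{\frac{5GM}{t}}\qquad(t\to\infty).\label{late}
\end{equation}
The end point is, at this order, the static solution of Theorem~\ref{thm2}. The total
radiated energy is $-U(d_*)$, whatever the eccentricity. The inspiral before contact
accounts for $GM^2/(4R)$ of it. The total and the part emitted after contact are therefore
\begin{equation}
E_{\rm rad}\simeq0.624\,M_0C,\qquad E^{ac}_{\rm rad}\simeq0.499\,M_0C.\label{Erad}
\end{equation}

\subsection{Off-centre versus concentric remnants}

Equation~\eqref{force} gives, for equal stars of any wall thickness,
\begin{equation}
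U''(0)=\frac{4\pi G}{3}\int\rho\,(\rho+2P)\,d^3x.\label{U2}
\end{equation}
At first order in $G$ this equals $4\pi{\cal Q}/3$. We verify this in Appendix~\ref{appB},
as a check between the two independent calculations.

If $U''(0)>0$, as for any non-relativistic matter, a binary that reaches the centre becomes
a harmonic oscillator. Its frequency tends to a constant, and the quadrupole formula gives
$|h|\propto1/t$. Similar nearly monochromatic signals have been studied for dark objects
orbiting inside neutron stars~\cite{Bauswein}. An off-centre remnant has a falling frequency
and $|h|\propto t^{-1/2}$, so the late signal distinguishes the two.

The exponents in Eq.~\eqref{late} are those of any rigid rotor. They appear in the toy model
of Hanna, Johnson and Lehner~\cite{Hanna}, where the stars are assumed to lock together on
contact (see also Ref.~\cite{Toubiana}). DBSs have no contact force. Their rigidity and the
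value of $d_*$ follow from the field equations.

The rise of frequency and amplitude after contact agrees qualitatively with the
low-compactness runs of Ref.~\cite{BP}. Those runs used $\sigma_0=0.05$ and stars with
$0.17\le\omega/m_b\le0.39$, whose walls are too thick for our explicit bounds. We make no
claim about their final state. The criterion ${\cal Q}<0$ can be tested on any such remnant
using its equilibrium profile alone.

\section{Conclusions}\label{conclu}

A black hole and a spherical multi-state star are not the only possible remnants of a DBS
merger. When the surfaces are thin, the concentric superposition of two equal stars is
unstable in full general relativity, at any compactness. At small gravitational coupling
there are exact static solutions with displaced centres. The leading-order coalescence ends
in one of them, with the waveform~\eqref{wave} and the radiated energy~\eqref{Erad}.

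Theorems~\ref{thm1} and~\ref{thm2} concern the full field equations, while the waveform and
the approach to the final state are leading-order results. We have not proved nonlinear
stability of the off-centre solutions, and we have not determined the end point of the
instability at large compactness. The constant in Eq.~\eqref{cond} is not optimized.
Simulations with smaller $\sigma_0$ could locate the onset of the instability and follow
the off-centre branch into the strong-field regime.

\appendix

\section{Force between overlapping stars}\label{appA}

{\bf General formula.} By Eqs.~\eqref{h} and~\eqref{Udef}, $U$ is the integral of
$-G\,[2T^{(1)}_{ab}T_{(2)}^{ab}-T^{(1)}T^{(2)}]$ against the kernel $1/|\bm x-\bm y|$. The
stress of a Q-ball is spherically symmetric and divergence-free, so its Fourier transform is
$\hat T_{ij}=\frac12(\delta_{ij}-k_ik_j/k^2)\hat P$. In Fourier space the bracket becomes
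\begin{equation}
2\hat\rho_1\hat\rho_2+\hat P_1\hat P_2-(\hat P_1-\hat\rho_1)(\hat P_2-\hat\rho_2)
=\hat\rho_1\hat\rho_2+\hat\rho_1\hat P_2+\hat P_1\hat\rho_2.
\end{equation}
Hence $U$ is the Newtonian potential of the spherical source
$\rho_1*\rho_2+\rho_1*P_2+P_1*\rho_2$. Gauss's law gives Eq.~\eqref{force}, and Poisson's
equation at the origin gives Eq.~\eqref{U2}. Stress conservation also implies
$\int P\,d^3x=0$, so ${\cal F}(\infty)=1$.

{\bf Thin-wall limit.} By (Q2), $K/R^2$ converges to $(4\pi/3)B$ as a measure on the scale
$R$. The identity $\int P\,d^3x=0$ then gives
\begin{equation}
\frac1{R^2}\int(X+3V)\,d^3x\to4\pi.\label{vir}
\end{equation}
The limiting wall profile obeys $F'=-F(1-F^2)$, so that $\int X\,dr=\int V\,dr=1/4$ across
it. Consider the layer $|r-R|<\ell$, and let $\omega\to0$ and then $\ell\to\infty$. By
uniform convergence and lower semicontinuity of the Dirichlet integral, the layer
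contributes at least $\pi$ to each of $R^{-2}\int X\,d^3x$ and $R^{-2}\int V\,d^3x$.
These contributions exhaust Eq.~\eqref{vir}. Since $X,V\ge0$, both $X/R^2$ and $V/R^2$
converge to $\pi S$, and no weight escapes to infinity. Equation~\eqref{thin} follows from
Eq.~\eqref{rhoP}.

Let $\Pi_{AA'}(d)$ be the probability that two independent points, drawn from the
distribution $A$ of star 1 and $A'$ of star 2, are less than $d$ apart. These functions are
continuous, so we may pass to the limit in Eq.~\eqref{force}:
\begin{equation}
25\,{\cal F}\to28\,\Pi_{BB}+12\,\Pi_{BS}+12\,\Pi_{SB}-27\,\Pi_{SS}.\label{Pi}
\end{equation}
For equal radii and $x\le2$, the overlap of two unit balls or spheres gives
\begin{equation}
\Pi_{BB}=x^3-\frac{9x^4}{16}+\frac{x^6}{32},\qquad
\Pi_{BS}=\Pi_{SB}=\frac{x^3}2-\frac{3x^4}{16},\qquad\Pi_{SS}=\frac{x^2}4.
\end{equation}
This yields ${\cal F}=x^2q/200$. Integrating from $U(2R)=-GM^2/(2R)$ gives
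Eq.~\eqref{Uthin}. The zero of $q$ is unique because $q(0)<0$, $q$ is concave on $[0,1.9]$,
and $q$ decreases to $q(2)=50$ on $[1.9,2]$.

For unequal stars, scale the radii to $1$ and $\beta\in[0.95,1]$ and take $d=1/10$. Then
\begin{equation}
\Pi_{BB},\,\Pi_{BS}\le d^3,\qquad\Pi_{SB}\le\frac{d^3}{2\beta^3},\qquad
\Pi_{SS}=\frac{d^2-(1-\beta)^2}{4\beta}\ge\frac{3}{1600}.
\end{equation}
The factor $1/2$ arises because at most half of a ball centred on the outer sphere lies in
the inner ball. The right side of Eq.~\eqref{Pi} is at most $0.047-0.0506<0$. By (Q2),
$R_2/R_1-\omega_1^2/\omega_2^2\to0$, and the range of $\beta$ is compact. There is
therefore an $\omega_0$ such that, under the hypotheses of Theorem~\ref{thm2},
\begin{equation}
U'(R_1/10)<0<U'(3R_1).\label{signs}
\end{equation}

\section{Instability of the concentric remnant}\label{appB}

Put $H=a+2r'/r$. The field equations of a concentric remnant are
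\begin{gather}
f''+Hf'=(\dot V-w^2)f,\qquad\frac{d\mu}{dr}=8\pi r^2\rho,\qquad
a=\frac{G(\mu+8\pi r^3p)}{r^2r'},\label{bg1}\\
(\alpha r^2a)'=16\pi G\,\alpha r^2(2K-V),\qquad
-\frac{\alpha''}\alpha-\frac{2r''}r=16\pi G\,(2X+V).\label{bg2}
\end{gather}
The first of them implies
\begin{equation}
p'=-2a(K+X)-\frac{4r'}{r}X.\label{hydro}
\end{equation}

\subsection{Criterion for a growing mode}

Take $\psi_{1,2}=e^{-i\omega t}[f\pm(\xi+i\zeta)\cos\theta]$, with $\xi(t,s)$ and
$\zeta(t,s)$ real. The first-order changes of the two stress tensors cancel, so the
linearized Einstein equations hold with the metric unperturbed. A non-zero perturbation of
this form is not pure gauge, because a diffeomorphism changes two equal fields equally.
The linearized Klein-Gordon equations are
\begin{equation}
\partial_t^2\xi+2\omega\,\partial_t\zeta+A_+\xi=0,\qquad
\partial_t^2\zeta-2\omega\,\partial_t\xi+A_-\zeta=0,\label{lin}
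\end{equation}
where $A_\pm=\alpha^2L_\pm$ and
\begin{equation}
L_-=-\partial_s^2-H\partial_s+\frac2{r^2}+\dot V-w^2,\qquad L_+=L_-+2f^2\ddot V.
\end{equation}
The operators $A_\pm$ are self-adjoint and bounded below in $L^2(r^2ds/\alpha)$, with
essential spectrum $[1-\omega^2,\infty)$. The equation for $f$ gives
\begin{equation}
\langle\zeta,A_-\zeta\rangle=\int\alpha r^2\left\{f^2[(\zeta/f)']^2
+2\zeta^2/r^2\right\}ds>0,
\end{equation}
so the spectrum of $A_-$ has a positive lower bound.

A solution of Eq.~\eqref{lin} proportional to $e^{\lambda t}$ is obtained by setting
$\zeta=2\omega\lambda(A_-+\lambda^2)^{-1}\xi$ and solving
\begin{equation}
T(\lambda)\xi=0,\qquad T(\lambda)=A_++\lambda^2+4\omega^2\lambda^2(A_-+\lambda^2)^{-1}.
\end{equation}
For $\lambda\ge0$, the difference $T(\lambda)-A_+$ is bounded, non-negative and
norm-continuous. The bottom of the spectrum of $T(\lambda)$ is thus continuous and is
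positive for large $\lambda$. The essential spectrum stays in $[1-\omega^2,\infty)$. If
$A_+$ has a negative direction, then zero is an eigenvalue of $T(\lambda)$ for some
$\lambda>0$, and we have a growing mode.

We test $A_+$ on $f'$. Differentiating the equation for $f$ and using the second of
Eqs.~\eqref{bg2}, we find
\begin{equation}
L_+f'=\left(H'+\frac2{r^2}\right)f'-2aw^2f,\qquad
H'+\frac2{r^2}=\frac{4G\mu}{r^3}-a^2-16\pi G(2X+V).
\end{equation}
An integration by parts with the first of Eqs.~\eqref{bg2} gives
\begin{equation}
-\int2\alpha r^2aw^2ff'\,ds=\int\alpha r^2K\left[16\pi G(2K-V)-2a^2\right]ds.
\end{equation}
Hence $\langle f',A_+f'\rangle={\cal Q}$. This proves the first part of
Theorem~\ref{thm1}.

To compare with Eq.~\eqref{U2}, work at first order in $G$, where $p'=-4X/r$. Then
$\int\mu X\,dr/(4\pi r)=\frac12\int r^2\rho p\,dr$, and
\begin{equation}
{\cal Q}=4\pi G\int r^2\left[\rho(\rho+2P)+3p^2-8Xp\right]dr.
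\end{equation}
The last two terms form the total derivative $(r^3p^2)'$, so $U''(0)=4\pi{\cal Q}/3$.

\subsection{Estimates on the equilibrium}

Assume Eq.~\eqref{cond} and put $\varepsilon=\omega/\alpha_c$. Then
\begin{equation}
\varepsilon\le\frac1{20},\qquad\varepsilon^2\le\frac{\omega}{20},\qquad
\varepsilon^2\le\frac{\alpha_c}{400},\qquad
\frac{\varepsilon^4}{\omega^2}\le\frac{\alpha_c}{400}.\label{eps}
\end{equation}

{\it Step 1: monotonicity.} At large $s$ we have $a>0$. Let $(s_0,\infty)$ be the maximal
interval on which this holds. There $p$ decreases to zero by Eq.~\eqref{hydro}, so $p>0$.
If $s_0$ were positive, Eq.~\eqref{bg1} would give $a(s_0)>0$, a contradiction. Hence
$\alpha$ increases, $w\le\varepsilon$, and $p$ is positive and decreasing everywhere.

At any critical point of $f$, including the centre, $p>0$ implies $|1-f^2|<\varepsilon$.
Suppose that $f'>0$ on a maximal interval $(s_1,s_2)$, which is bounded because $f\to0$.
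At $s_1$ we have $f'=0$ and $\dot V\ge w^2$, and therefore $f^2>1$. On the interval,
$\dot V$ increases and $w$ decreases, so $(\alpha r^2f')'>0$. This contradicts
$f'(s_2)=0$. Thus $f'\le0$ and $f^2<1+\varepsilon$. The radius $R$ is well defined, and
\begin{equation}
0<K\le k,\qquad0<p\le k,\qquad k\equiv1.05\,\varepsilon^2.
\end{equation}

{\it Step 2: geometry.} Equations~\eqref{bg1} give
$[\ln(\alpha/r')]'=8\pi Gr(\rho+p)/r'\ge0$, and $\alpha/r'\to1$ at infinity. So
\begin{equation}
\alpha_c\le\alpha\le r'\le1.\label{geo}
\end{equation}
Since $\rho\ge p$ and $p$ decreases, $8\pi r^3p\le3\mu$. It follows that
$a\le2(1-r'^2)/(rr')$, and hence
\begin{equation}
H\le\frac2{rr'}\le\frac2{\alpha r}.\label{Hbound}
\end{equation}
Next, $\rho=2K+2X-p$, and Eq.~\eqref{hydro} gives $X\le-(r/4)\,dp/dr$. Integrating by parts,
\begin{equation}
\mu\le8\pi\int_0^r\left(2K+\frac p2\right)r^2dr,\qquad\text{so that}\qquad
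\frac{\mu}{4\pi r^3}\le\frac{5k}3.\label{mubound}
\end{equation}

{\it Step 3: upper bound on the radius.} In this step let $r\ge r_0\equiv4/\omega^2$. Then
$H\le w^2/2\le\varepsilon^2/2$ by Eq.~\eqref{Hbound}. The function $v=-f'/f$ satisfies
\begin{equation}
v'=v^2-Hv-\dot V+w^2\ge v^2-\tfrac12\varepsilon^2v-1.
\end{equation}
If $v$ exceeded $1.01$ it would diverge at finite $s$, which is impossible since $f>0$.
Consequently
\begin{equation}
(X-V)'=(-f^2)'\,(w^2-Hv)\ge\tfrac14\omega^2\,(-f^2)'.
\end{equation}
Integration to infinity gives $V\ge\omega^2f^2/4$, that is, $|1-f^2|\ge\omega/2$. By
continuity from infinity, $1-f^2\ge\omega/2$. As long as $f^2\ge1/2$, we then have
\begin{equation}
-f''=(w^2-\dot V-Hv)f\ge\frac{\omega}{4\sqrt2}-0.505\,\varepsilon^2\ge0.15\,\omega.
\end{equation}
The field falls by less than $0.3$ in this region, so the region has proper length less than
$2/\sqrt\omega$. Therefore
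\begin{equation}
R\le\frac4{\omega^2}+\frac2{\sqrt\omega}\le\frac{4.1}{\omega^2}.\label{Rup}
\end{equation}

{\it Step 4: the exterior.} Let $\tau\ge0$ be the proper distance outward from $r=R$, so
that $R\le r\le R+\tau$. Here $f^2/4\le V\le4/27$ and $V-K<X\le V+k$. Thus
\begin{equation}
0.49f\le|f'|\le0.4,\qquad f\le e^{-0.49\tau}/\sqrt2.\label{ext}
\end{equation}
Integrate Eq.~\eqref{hydro} over $0\le\tau\le1$ and apply the Cauchy-Schwarz inequality:
\begin{equation}
k\ge\frac{4\alpha_c}{R+1}\int_0^1X\,d\tau\ge\frac{2\alpha_c(1-e^{-0.49})^2}{R+1}
\ge\frac{0.3\,\alpha_c}{R+1}.
\end{equation}
With Eq.~\eqref{eps}, this gives $R>100$.

{\it Step 5: the sign of ${\cal Q}$.} By Eqs.~\eqref{Q} and~\eqref{mubound},
\begin{equation}
\frac{\cal Q}{16\pi G}\le\int\alpha r^2\left[\frac{5k}3X+2K^2-X(2X+V)\right]ds.
\end{equation}
For $r\le R$ the bracket is at most $(2+25/72)k^2$, and $\alpha\,ds\le dr$. By
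Eqs.~\eqref{Rup} and~\eqref{eps}, this region contributes at most
\begin{equation}
0.87\,\varepsilon^4R^3\le0.009\,\alpha_cR^2.
\end{equation}
For $r\ge R$, Eq.~\eqref{ext} bounds the two positive terms by $0.71\,\varepsilon^2|f'|$.
After an integration by parts, their contribution is at most
\begin{equation}
0.71\,\varepsilon^2\int_0^\infty(R+\tau)^2|f'|\,d\tau
\le\frac{0.71}{\sqrt2}\,\varepsilon^2(R+3)^2\le0.002\,\alpha_cR^2.
\end{equation}
In the same region the negative term obeys
\begin{equation}
\int\alpha r^2X(2X+V)\,ds\ge3\,(0.49)^3\alpha_cR^2\int_0^{1/\sqrt2}f^3df
\ge0.022\,\alpha_cR^2.
\end{equation}
Altogether ${\cal Q}/(16\pi G)\le-0.011\,\alpha_cR^2<0$, which completes the proof of
Theorem~\ref{thm1}.

\section{Existence of the off-centre remnant}\label{appC}

We use a Lyapunov-Schmidt reduction in harmonic gauge, following the strategy developed for
elastic bodies in Refs.~\cite{ABS,AS}. We prove that a static solution exists for small $G$,
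with $d\in(d_-,d_+)$, whenever $0<d_-<d_+$ and $U'(d_-)<0<U'(d_+)$.

{\it Step 1: a modified system.} Write $g=-e^{2u}dt^2+e^{-2u}\gamma$ and define
\begin{equation}
W_j=e^{-2u}V(f_j^2)-\omega_j^2e^{-4u}f_j^2.
\end{equation}
From now on $F_{1,2}$ are centred at $\pm\frac12d\,\bm e_z$. Put $Z_j=\partial_zF_j$ and
$f_j=F_j+\eta_j$, and let $\Gamma_k=\gamma_{kl}\gamma^{mn}\Gamma^l_{mn}$ be the contracted
Christoffel symbols of $\gamma$. We solve
\begin{align}
{\rm Ric}(\gamma)_{kl}-\nabla_{(k}\Gamma_{l)}&=2\,\partial_ku\,\partial_lu
+16\pi G\sum_j\left(\partial_kf_j\,\partial_lf_j+W_j\gamma_{kl}\right),\label{S1}\\
\Delta_\gamma u&=4\pi G\sum_j\partial_uW_j,\label{S2}\\
\Delta_\gamma f_j-\tfrac12\partial_{f_j}W_j&=c_jZ_j,\qquad\int\eta_jZ_j\,d^3x=0,\label{S3}
\end{align}
for $u,\gamma,\eta_j$ and two numbers $c_j$. When $\Gamma=0$ and $c_1=c_2=0$, the
differential equations are exactly the static EKG equations.

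Take $u$ and $\gamma-\delta$ in the weighted H\"older space $C^{2,1/2}_{-3/4}$, whose
elements have $n$th derivatives $O(|\bm x|^{-3/4-n})$ for $n\le2$. The flat Laplacian is an
isomorphism from this space onto $C^{0,1/2}_{-11/4}$~\cite{LeeParker}. Take
$\eta_j\in{\cal Z}^2$, where
${\cal Z}^n=\{\eta:(1+|\bm x|^2)\eta\in C^{n,1/2}(\mathbb R^3)\}$. We restrict all fields
to be invariant under the group $O(2)$ fixing the $z$ axis. The matter sources are at least
quadratic in the $f_j$ and so belong to $C^{0,1/2}_{-11/4}$. The system defines a smooth
map between these Banach spaces, and it depends smoothly on $(G,d)$.

At $G=0$ it is solved by $u=0$, $\gamma=\delta$, $\eta_j=0$, $c_j=0$. The linearization
there is block triangular. Its metric blocks are multiples of the flat Laplacian, and its
scalar blocks are
\begin{equation}
(\eta,c)\mapsto\left(-L_j\eta-cZ_j,\ \int\eta Z_j\,d^3x\right).\label{block}
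\end{equation}
The operator $-\Delta+1-\omega_j^2$ is an isomorphism ${\cal Z}^2\to{\cal Z}^0$, since its
Green function decays exponentially. The symmetric operator $L_j$ is a compact perturbation
of it, and so has index zero. By (Q1), its kernel on axisymmetric functions is spanned by
$Z_j$. Hence the map~\eqref{block} is an isomorphism.

The implicit function theorem now gives a locally unique solution for small $G$, uniformly
for $d\in[d_-,d_+]$. It depends smoothly on $(G,d)$ and differs from the $G=0$ solution by
$O(G)$. By elliptic regularity it is smooth in $\bm x$.

{\it Step 2: removing $c_1$.} At first order in $G$, Eqs.~\eqref{S1} and~\eqref{S2} are
equivalent to $\Delta h_{ab}=-16\pi G(T_{ab}-\frac12\eta_{ab}T)$, with $h_{00}=-2u$ and
$h_{kl}=\gamma_{kl}-\delta_{kl}-2u\delta_{kl}$. Thus $h=h^{(1)}+h^{(2)}$, as in
Eq.~\eqref{h}.

The functional $I=\int(|df_1|_\gamma^2+W_1)\,dv_\gamma$ is minus the Lagrangian of the first
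field. Its first-order change with the metric is $-\frac12\int h_{ab}T^{ab}_{(1)}d^3x$. By
Eq.~\eqref{S3}, its derivative with respect to $f_1$ in the direction $Z_1$ is
$-2c_1\int Z_1^2dv_\gamma$. Expanding that derivative in $G$ gives
\begin{equation}
-2c_1\int Z_1^2\,d^3x=2\int Z_1L_1\eta_1\,d^3x
-\frac12\int\left(h^{(1)}_{ab}+h^{(2)}_{ab}\right)\partial_zT^{ab}_{(1)}\,d^3x+O(G^2).
\end{equation}
The first term vanishes because $L_1Z_1=0$. The term with $h^{(1)}$ vanishes by reflection
about the centre of star 1. The remaining term is $-U'(d)$, by Eq.~\eqref{Udef}. Hence
\begin{equation}
2c_1\int Z_1^2\,d^3x=U'(d)+O(G^2).
\end{equation}
Since $U'/G$ does not depend on $G$, the number $c_1$ changes sign between $d_-$ and $d_+$
for small $G>0$. We fix $d$ so that $c_1=0$.

{\it Step 3: removing $c_2$ and $\Gamma$.} Apply the contracted Bianchi identity to
Eq.~\eqref{S1} and use Eqs.~\eqref{S2} and~\eqref{S3}. The result is
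\begin{equation}
(\Delta_\gamma+{\rm Ric})\,\Gamma=-32\pi G\,c_2Z_2\,df_2,\label{bianchi}
\end{equation}
where $\Delta_\gamma=\nabla^k\nabla_k$. As a map $C^{2,1/2}_{-3/4}\to C^{0,1/2}_{-11/4}$ on
one-forms, $\Delta_\gamma+{\rm Ric}$ is an $O(G)$ perturbation of the flat Laplacian. It
sends $dz$ to an $O(G)$ element of the target space. There is therefore a one-form $\chi$
with $(\Delta_\gamma+{\rm Ric})\chi=0$ and $\chi-dz=O(G)$ in $C^{2,1/2}_{-3/4}$.

Pair Eq.~\eqref{bianchi} with $\chi$ and integrate by parts. The boundary terms vanish
because $\Gamma=O(|\bm x|^{-7/4})$ and $\nabla\Gamma=O(|\bm x|^{-11/4})$. We obtain
\begin{equation}
0=c_2\left[\int Z_2^2\,d^3x+O(G)\right],
\end{equation}
so $c_2=0$. Pairing Eq.~\eqref{bianchi} with $\Gamma$ now gives
\begin{equation}
\int|\nabla\Gamma|^2dv_\gamma=\int{\rm Ric}(\Gamma,\Gamma)\,dv_\gamma
\le O(G)\int\frac{|\Gamma|^2}{|\bm x|^2}\,dv_\gamma
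\le O(G)\int|\nabla\Gamma|^2dv_\gamma,
\end{equation}
where the last step is Hardy's inequality for $|\Gamma|$. Hence $\Gamma=0$ for small $G$,
and the full EKG equations hold.

{\it Step 4: properties.} On a large fixed ball, $f_j>0$ because $f_j$ is close to $F_j$.
Outside it, $f_j$ and $u$ are small, so Eq.~\eqref{S3} reads $\Delta_\gamma f_j=b_jf_j$ with
$b_j$ bounded below by a positive constant. The maximum principle gives positivity and
exponential decay.

Spherical symmetry would force $df_1\wedge df_2=0$ everywhere. This fails for small $G$,
because $dF_1\wedge dF_2\ne0$ off the axis. If $\omega_1=\omega_2$, local uniqueness makes
the solution invariant under $z\to-z$ combined with exchange of the fields, so the charges
are equal.

Theorem~\ref{thm2} now follows from Eq.~\eqref{signs}. For equal stars and any small
$\delta>0$, Eq.~\eqref{Uthin} also allows $d_\pm=(x_*\pm\delta)R$ once $\omega$ is small
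enough.

\section{Residual eccentricity}\label{appD}

Consider a small epicycle of frequency $\kappa$ about a circular orbit of radius $d_0$.
Put $n=\kappa/(2\Omega)$, so that $n^2=Y/(4q)$. To first order in $e$,
\begin{equation}
d=d_0(1+e\cos\kappa t),\qquad\phi=\Omega t-\frac en\sin\kappa t,
\end{equation}
and the radial action is $I_r=nJe^2$. The rotating quadrupole $d^2e^{2i\phi}$ has sidebands
at $2\Omega\pm\kappa$ with relative amplitudes $e(1\mp1/n)$. Relative to the carrier, their
powers are $e^2(1\mp1/n)^2(1\pm n)^6$. The axisymmetric quadrupole radiates at frequency
$\kappa$ with relative power $\frac23e^2n^6$.

A line at frequency $m\Omega+\nu\kappa$ removes radial action at a rate equal to $\nu$
times its power divided by that frequency. Summing the three lines gives
\begin{equation}
\frac{d\ln I_r}{d\ln J}=\frac{(1-n^2)^2(3+n^2)}{n^2}+\frac{n^4}3>0.\label{ecc}
\end{equation}
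For a Keplerian orbit $n=1/2$ and the right side is $22/3$, in agreement with
Peters~\cite{Peters}. Equation~\eqref{ecc} determines $e(x)$ by quadrature. The radial
action decreases throughout the merger, although $e$ itself need not be monotonic. As
$x\to x_*$ we have $n\to\infty$, and $e$ decays faster than any power of $J$. The epicycle
therefore does not affect Eq.~\eqref{late}.

\end{document}
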